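\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dscc}{\textsc{Diverse Shortest Cycle Coverage}}

\title{A Short Proof for Packing Diverse Shortest Cycles in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agrawal, Fomin, Golovach, Gupta, More, and Sharma (2026) introduced \dscc:
find $k$ shortest cycles of a weighted graph so that any two share edges of
weight at most $d$ and together they cover edges of weight at least $\ell$.
Their main theorem solves this problem on planar graphs in time
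$2^{\Oh(k)}\cdot n^{\Oh(1)}$, by two layers of dynamic programming over the
laminar shortest cycles tree.

We give a short, self-contained proof of this theorem. The necessary structure
follows from counting the edges in two crossing cuts of the dual graph. A single
formula then expresses both coverage and diversity through parent--child and
sibling pairs of solution cycles. After $\Oh(k)$ bits are guessed, the formula is
maximized by eliminating one variable at a time.
\end{abstract}

\section{Introduction}

Shortest cycle packing asks for $k$ disjoint cycles that all have the minimum
possible weight. Bentert et al.~\cite{psc} solved the edge-disjoint version on
planar graphs in time $k^{\Oh(k)}\cdot n^{\Oh(1)}$ and asked for a
single-exponential algorithm. Agrawal et al.~\cite{agrawal} found one, and did
so for a more general problem in which the cycles may overlap. Call two cycles
\emph{$d$-diverse} if their common edges have total weight at most $d$.

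\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\dscc

\smallskip
\emph{Input:} A graph $G$, weights $w\colon E(G)\to\mathbb{Z}_{>0}$, and
integers $k,d,\ell\ge 0$.

\emph{Task:} Decide whether $G$ has $k$ distinct, pairwise $d$-diverse shortest
cycles whose union has weight at least $\ell$.
\end{minipage}}
\end{center}

The case $d=0$ is edge-disjoint packing, the case $\ell=0$ asks only for
diversity, and for large $d$ we get maximum coverage by shortest cycles. We give
a new proof of the main theorem of~\cite{agrawal}.

\begin{theorem}[{\cite[Theorem~2]{agrawal}}]\label{thm:main}
On planar graphs with $n$ vertices, \dscc{} can be solved in time
$2^{\Oh(k)}\cdot n^{\Oh(1)}$.
\end{theorem}

The algorithm is deterministic. As in~\cite{agrawal}, arithmetic on weights has
unit cost. Weights are only added, subtracted, and compared, so the theorem also
holds for positive real weights on the real RAM. The proof assumes only planar
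duality, Euler's formula, and the size bound for laminar families. No lemma
of~\cite{agrawal} or~\cite{psc} is used without proof.

\subsection{Related Work}

Several of our ideas come from the two papers above. Bentert et al.~\cite{psc}
described how two shortest cycles intersect (compare Lemma~\ref{lem:meet}) and
noted that many minimal shortest cycles yield a large packing. They also built
the laminar shortest cycles tree, on which~\cite{agrawal} rests. Agrawal et
al.~\cite{agrawal} contributed the two ideas responsible for the
single-exponential bound, and we keep both. One is to record which of $\Oh(k)$
half-cycles (their longitudinal paths) a solution uses. The other is to enclose
each unknown cycle in a known one and guess how it meets its neighbors, so that
only the two ends of a path remain undetermined. They also show that
edge-disjoint shortest cycle packing is W[1]-hard on subcubic graphs. That
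result has a separate proof, which we do not revisit.

Shortest cycles of a plane graph are the minimum cuts of its dual.
Lemma~\ref{lem:cross} is the classical first step towards the cactus
representation of minimum cuts by Dinitz, Karzanov, and Lomonosov~\cite{dkl}. Our
halves correspond to the edges on long cycles of the cactus, although we never
need the cactus itself. Lemma~\ref{lem:list} follows Horton's way of generating
cycles from shortest-path trees~\cite{horton}. Lemma~\ref{lem:elim} is
nonserial dynamic programming~\cite{bb} on a graph of treewidth at most three.
For diversity of minimum cuts in general graphs, see~\cite{dehaleesan,hanaka}.

\section{Overview of our methods}

We represent a shortest cycle by the set of faces inside it, called a
\emph{region}. If there are $6k$ minimal regions, then $k$ of them have
edge-disjoint boundaries and we are done. Otherwise we treat two parts of a
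solution separately.

\subparagraph{Cycles crossed by another shortest cycle.}
Such a cycle splits into two halves, and only $\Oh(k)$ halves exist. We build
the crossed part of a solution one cycle at a time and keep one candidate for
each set of halves. This replaces the case analysis by which~\cite{agrawal}
decides whether a set of paths can be assembled into a given number of cycles.

\subparagraph{The remaining cycles.}
We guess which minimal regions lie inside each of these solution cycles. This
determines how the whole solution is nested. Coverage and diversity are then
captured by one sum over parent--child and sibling pairs
(Lemma~\ref{lem:formula}). One more guess turns most sibling terms into
functions of a single cycle, and the sum can be maximized exactly.

\medskip
The second step is the main simplification. The algorithm of~\cite{agrawal} runs
a dynamic program over the laminar shortest cycles tree. To evaluate an entry,
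it runs a second dynamic program on each component of an auxiliary graph. It
then needs three kinds of correction terms and exchange arguments to show that
the separately chosen cycles fit together. Here every overlap is a term of one
exact objective, so neither corrections nor exchanges arise.

\section{Preliminaries}

\noindent\textbf{Graphs and weights.}
We identify paths and cycles with their edge sets and write
$w(S)=\sum_{e\in S}w(e)$. The weight of a shortest cycle is denoted by $g$. We
may assume that $k\ge1$ and that $G$ has a cycle. We may also assume that $G$ is
connected, since joining its components by bridges creates no cycle.

\begin{lemma}\label{lem:meet}
If $C$ and $D$ are distinct shortest cycles, then $C\cap D$ is empty or a path
of weight at most $g/2$.
\end{lemma}

\begin{proof}
Suppose that $C\cap D\ne\emptyset$, and let $Q$ be a maximal subpath of $C$ with
no edge in $D$. Its ends lie on $D$. Together with the lighter arc of $D$
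between these ends, $Q$ contains a cycle, so $w(Q)\ge g/2$. Since
$w(C\setminus D)<g$, there is only one such $Q$, and $C\cap D=C\setminus Q$.
\end{proof}

\begin{lemma}\label{lem:list}
All shortest cycles of $G$ can be listed in polynomial time.
\end{lemma}

\begin{proof}
Let $C$ be a shortest cycle, $s$ a vertex of $C$, and $T$ any shortest-path tree
rooted at $s$. An arc of $C$ that starts at $s$ and weighs less than $g/2$ lies
in $T$. Otherwise the arc and the path of $T$ with the same ends would contain a
cycle lighter than $g$. These arcs cover all but at most two edges of $C$. So
$C$ is a fundamental cycle of $T$ or the symmetric difference of two. We
generate these candidates for every $s$ and keep the lightest cycles among them.
\end{proof}

\noindent\textbf{Planar graphs.}
Fix a plane embedding of $G$, with face set $F$ and dual graph $G^*$. For
$A\subseteq F$, the \emph{boundary} $\partial A$ is the set of edges that have
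exactly one of their two sides in $A$. We use the following standard
facts~\cite{diestel}. If $\emptyset\ne A\subsetneq F$, then $\partial A$ is a
nonempty edge-disjoint union of cycles, so $w(\partial A)\ge g$. Every cycle is
the boundary of exactly two sets, its inside and its outside, and both are
connected in $G^*$. A simple planar graph on $b$ vertices has at most $3b$
edges, and greedy $6$-coloring gives it an independent set of size at least
$b/6$.

\begin{observation}\label{obs:between}
Let $A\subseteq B\subseteq F$. If $D\subseteq F$ contains $B$ or is disjoint
from $B$, then $\partial A\cap\partial D\subseteq\partial B$.
\end{observation}

\begin{proof}
An edge of $\partial A$ has a face in $B$, and an edge of $\partial D$ cannot
have both faces in $B$.
\end{proof}

\noindent\textbf{Sets.}
Two sets are \emph{nested} if one contains the other. A family is \emph{laminar}
if any two members are nested or disjoint. A laminar family of nonempty subsets
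of a $t$-element set has at most $2t$ members.

\section{FPT algorithm for Planar \dscc}

We first set up the structure we need. We then derive Theorem~\ref{thm:main}
from two lemmas, which are proved in Sections~\ref{sec:crossed}
and~\ref{sec:uncrossed}.

\subsection{Regions and Their Types}

A set $A\subseteq F$ is \emph{tight} if $w(\partial A)=g$, that is, if
$\partial A$ is a shortest cycle. A \emph{region} is a tight set that does not
contain the outer face. Regions are in bijection with shortest cycles, so
Lemma~\ref{lem:list} lists them all. The \emph{corners} of two sets $A,B$ are
$A\cap B$, $A\setminus B$, $B\setminus A$, and $F\setminus(A\cup B)$. The sets
\emph{cross} if all four corners are nonempty. Two regions that do not cross are
nested or disjoint, because both avoid the outer face.

\begin{lemma}\label{lem:cross}
If tight sets $A$ and $B$ cross, then their corners are tight and
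$\partial A\cap\partial B=\emptyset$.
\end{lemma}

\begin{proof}
The boundaries of the four corners cover each edge of $\partial A\cup\partial B$
twice and contain no other edge. Their weights therefore sum to
$4g-2w(\partial A\cap\partial B)$, and each of them is at least $g$.
\end{proof}

A region is \emph{crossed} if it crosses some region, and \emph{uncrossed}
otherwise. An \emph{atom} is an inclusion-minimal region, and $t$ is the number
of atoms. The \emph{type} $\tau(A)$ of a region $A$ is the nonempty set of atoms
contained in $A$. Let $\cT$ be the set of types of uncrossed regions.

\begin{lemma}\label{lem:types}
\begin{enumerate}
\item[(i)] The atoms are pairwise disjoint.
\item[(ii)] An uncrossed region and an arbitrary region are nested if their
types intersect, and disjoint otherwise. In particular, $\cT$ is laminar and
$|\cT|\le 2t$.
\item[(iii)] Given pairwise disjoint regions, join two of them if their
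boundaries share an edge. The resulting graph is planar.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cross}, a nonempty intersection of two regions is a region,
which gives (i). In (ii) the two regions are nested or disjoint. Nested regions
have nested nonempty types, and disjoint regions have disjoint types. The graph
in (iii) is a minor of $G^*$, since regions are connected in $G^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If there are fewer than $k$ regions, we reject. If $t\ge 6k$, then
Lemma~\ref{lem:types}(i) and (iii) give $k$ atoms with pairwise disjoint
boundaries. These cycles are $d$-diverse and cover weight $kg$, the most that
$k$ shortest cycles can cover, so we accept exactly when $\ell\le kg$. If
$d\ge g/2$, then any two distinct shortest cycles are $d$-diverse by
Lemma~\ref{lem:meet}, and we may set $d=g$. From now on we thus assume that
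\[
|\cT|\le 12k,\qquad\text{and}\qquad d<g/2\ \text{ or }\ d=g .
\]

Two regions $A,B$, possibly equal, are \emph{compatible} if
$w(\partial A\cap\partial B)\le d$. A \emph{list} $\cA$ is a sequence of
regions, with repetitions allowed, and $\partial\cA$ is the union of their
boundaries. A list is \emph{diverse} if the entries at any two distinct
positions are compatible. Our instance is a yes-instance if and only if some
diverse list $\cA$ of length $k$ has $w(\partial\cA)\ge\ell$. Indeed, for
$d<g/2$ a diverse list has no repetitions, and for $d=g$ repeated entries can be
replaced by unused regions.

Let $\cU(\cX)$ be the set of regions compatible with every entry of a list
$\cX$. Lists $\cX$ and $\cX'$ are \emph{equivalent} if they have the same
length, $\partial\cX=\partial\cX'$, and $\cU(\cX)=\cU(\cX')$.

\begin{lemma}[Section~\ref{sec:crossed}]\label{lem:crossed}
In time $2^{\Oh(k)}\cdot n^{\Oh(1)}$ one can compute a family $\cR$ of
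$2^{\Oh(k)}$ diverse lists of length at most $k$ such that every diverse list of
at most $k$ crossed regions is equivalent to a member of $\cR$.
\end{lemma}

\begin{lemma}[Section~\ref{sec:uncrossed}]\label{lem:uncrossed}
Let $0\le h\le k$, let $Y\subseteq E(G)$, and let $\cU$ be a set of regions. In
time $2^{\Oh(k)}\cdot n^{\Oh(1)}$ one can compute the maximum of
$w(\partial\cA\setminus Y)$ over all diverse lists $\cA$ of $h$ uncrossed
regions from $\cU$. (An empty maximum is $-\infty$.)
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $\cX\in\cR$, apply Lemma~\ref{lem:uncrossed} with $h=k-|\cX|$,
$Y=\partial\cX$, and $\cU=\cU(\cX)$, and add $w(\partial\cX)$ to the result.
Accept if one of these values is at least $\ell$. Each finite value is the
weight covered by a diverse list of length $k$, namely $\cX$ followed by an
optimal $\cA$. Conversely, take any diverse list of length $k$ and replace its
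crossed entries by an equivalent member of $\cR$. The list stays diverse and
covers the same edges, so the corresponding value is at least the weight it
covers.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:crossed}: Crossed Regions}\label{sec:crossed}

For each crossed region $A$, fix a region $B$ that crosses it. Since
$\partial A\cap\partial B=\emptyset$, every edge of $\partial A$ separates
either $A\cap B$ from $B\setminus A$, or $A\setminus B$ from
$F\setminus(A\cup B)$. These two classes of edges are the \emph{halves} of $A$.
They lie on the boundaries of the smaller regions $A\cap B$ and $A\setminus B$,
respectively. By Lemma~\ref{lem:meet} each half weighs at most $g/2$, and hence
exactly $g/2$.

\begin{lemma}\label{lem:onehalf}
A shortest cycle other than $\partial A$ shares edges with at most one half of
$A$.
\end{lemma}

\begin{proof}
Let $D$ be a region such that $\partial D$ contains an edge from each half, and
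let $Q$ be a corner of $A$ and $B$. One of these two edges lies in
$\partial Q$, so $D$ does not cross $Q$ by Lemma~\ref{lem:cross}. The other edge
has both faces outside $Q$, so $F\setminus Q$ meets both $D$ and
$F\setminus D$. It follows that $Q\subseteq D$ or $Q\cap D=\emptyset$. Thus $D$
is a union of corners. Then $\partial D$ contains both halves entirely, and
$\partial D=\partial A$.
\end{proof}

\begin{lemma}\label{lem:fewhalves}
The crossed regions have at most $2|\cT|$ distinct halves in total.
\end{lemma}

\begin{proof}
Let $P$ be a half of $A$. Choose a minimal region $X\subsetneq A$ with
$P\subseteq\partial X$. Lemma~\ref{lem:meet} gives
$\partial X\cap\partial A=P$. Hence
$\partial(A\setminus X)=\partial A\mathbin{\triangle}\partial X$ has weight $g$,
and $A\setminus X$ is a region. Moreover, $X$ is uncrossed. Otherwise, by
Lemma~\ref{lem:onehalf}, $P$ would lie in one half of $X$, and so on the
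boundary of a region smaller than $X$. Assign to $P$ the type $\tau(X)\in\cT$.

Suppose that a half $P'$, with corresponding regions $A'$ and $X'$, is assigned
the same type. By Lemma~\ref{lem:types}(ii), $X'$ is nested with $A$ and
disjoint from $A\setminus X$, so $X'\subseteq X$. By symmetry $X'=X$. In
particular, $A$ and $A'$ intersect. If they cross, then $P\cap P'=\emptyset$ by
Lemma~\ref{lem:cross}. If they are nested, then so are $P$ and $P'$, by
Observation~\ref{obs:between}. Both $P$ and $P'$ are subsets of $\partial X$ of
weight $g/2$, so $P'$ is either $\partial X\setminus P$ or $P$. Each type is
therefore assigned to at most two halves.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crossed}]
A region $D$ is compatible with a crossed region $A$ if and only if
$w(P\cap\partial D)\le d$ for both halves $P$ of $A$. For $D\ne A$ this follows
from Lemma~\ref{lem:onehalf}, and for $D=A$ it holds because $d<g/2$ or $d=g$.
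Consequently, two lists of crossed regions with the same length and the same set
of halves are equivalent.

Let $\cR_0$ contain only the empty list. To obtain $\cR_{q+1}$, append to each
$\cX\in\cR_q$, in all possible ways, a crossed region from $\cU(\cX)$. Then keep
one resulting list for each set of halves. By Lemma~\ref{lem:fewhalves},
$|\cR_q|\le2^{24k}$. By induction, every diverse list of $q$ crossed regions has
the same set of halves as a member of $\cR_q$: its first $q-1$ entries have the
same set of halves as some $\cX\in\cR_{q-1}$, so its last entry can be appended
to $\cX$. We take $\cR=\cR_0\cup\dots\cup\cR_k$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:uncrossed}: Uncrossed Regions}\label{sec:uncrossed}

\subparagraph{Guessing the nesting.}
Fix a linear order on $\cT$ that extends inclusion. A \emph{shape} is a
nondecreasing sequence $\tau_1,\dots,\tau_h$ of members of $\cT$. There are at
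most $2^{h+|\cT|}\le2^{13k}$ shapes. Fix one of them, let $\tau_{h+1}$ be the
set of all atoms, and put $A_{h+1}=F$, so that $\partial A_{h+1}=\emptyset$.

Define a tree on $\{1,\dots,h+1\}$, rooted at $h+1$, in which the parent
$\pi(i)$ of $i$ is the least $j>i$ with $\tau_i\subseteq\tau_j$. If $i<j$ and
$\tau_i\cap\tau_j\ne\emptyset$, then $j$ is an ancestor of $i$. Indeed,
$\tau_i\subseteq\tau_j$ by laminarity, so $\pi(i)\le j$, and if $\pi(i)<j$ we
repeat the argument for $\pi(i)$ and $j$.

A list $\cA=(A_1,\dots,A_h)$ of uncrossed regions \emph{fits} the shape if
$\tau(A_i)=\tau_i$ and $A_i\subseteq A_{\pi(i)}$ for all $i\le h$. By
Lemma~\ref{lem:types}(ii), every list of $h$ uncrossed regions fits some shape
once it is sorted by type, and by inclusion within each type. So it suffices to
optimize over the lists that fit our fixed shape. In such a list
$A_i\subseteq A_j$ if $j$ is an ancestor of $i$, and $A_i\cap A_j=\emptyset$ if
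neither index is an ancestor of the other.

\subparagraph{One formula for coverage and diversity.}
For an edge set $S$, let $c(S)=w(S\setminus Y)$ if $w(S)\le d$, and
$c(S)=+\infty$ otherwise. For $i\le h$, let $N(i)$ consist of $\pi(i)$ and the
siblings $j>i$ of $i$. Put
\[
\Phi(\cA)=\sum_{i=1}^{h}\Bigl(w(\partial A_i\setminus Y)-
\sum_{j\in N(i)}c(\partial A_i\cap\partial A_j)\Bigr).
\]

\begin{lemma}\label{lem:formula}
Let $\cA$ fit the shape. Then $\Phi(\cA)=w(\partial\cA\setminus Y)$ if $\cA$ is
diverse, and $\Phi(\cA)=-\infty$ otherwise.
\end{lemma}

\begin{proof}
Fix $i\le h$ and write $S_j=\partial A_i\cap\partial A_j$. We claim that every
$S_j$ with $j>i$ is contained in some $S_{j'}$ with $j'\in N(i)$. Suppose first
that $j$ lies in the subtree of a child $j'$ of $\pi(i)$. Then $j'\ge j>i$, so
$j'\in N(i)$. The region $A_{j'}$ contains $A_j$ and is disjoint from $A_i$, so
$S_j\subseteq S_{j'}$ by Observation~\ref{obs:between}. For any other $j$, the
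set $A_j$ contains $A_{\pi(i)}$ or is disjoint from it, and the same observation
gives $S_j\subseteq S_{\pi(i)}$. The claim, applied to every $i$, shows that
$\cA$ is diverse exactly when all terms of $\Phi(\cA)$ are finite.

Next, the sets $S_j$ with $j\in N(i)$ are pairwise disjoint. Indeed, an edge of
$S_j$ has one face in $A_i$. Its other face lies in $F\setminus A_{\pi(i)}$ if
$j=\pi(i)$, and in $A_j$ if $j$ is a sibling, and these possibilities exclude
one another. So if $\cA$ is diverse, the $i$th summand of $\Phi(\cA)$ is the
weight of the edges outside $Y$ that lie in $\partial A_i$ and in no later
$\partial A_j$. Summing over $i$ counts each edge of $\partial\cA\setminus Y$
once.
\end{proof}

\subparagraph{Guessing how siblings meet.}
For $i\le h$, let $M_i$ be the largest uncrossed region of type $\tau_i$. It
contains all the others by Lemma~\ref{lem:types}(ii). For siblings $i$ and $j$,
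the regions $M_i$ and $M_j$ are disjoint, and we call
$W_{ij}=\partial M_i\cap\partial M_j$ their \emph{wall}. If $\cA$ fits the
shape, then $\partial A_i\cap\partial A_j\subseteq W_{ij}$ by
Observation~\ref{obs:between}, and hence
\begin{equation}\label{eq:wall}
\partial A_i\cap\partial A_j=(\partial A_i\cap W_{ij})\cap(\partial A_j\cap W_{ij}).
\end{equation}

Applying Lemma~\ref{lem:types}(iii) to the children of each node, we see that at
most $6h$ ordered pairs $(i,j)$ of siblings have a nonempty wall. A
\emph{labeling} gives each such pair one of the labels \emph{none},
\emph{some}, and \emph{all}, so there are at most $3^{6k}$ labelings. The
labeling \emph{of} $\cA$ records for each pair $(i,j)$ whether
$\partial A_i\cap W_{ij}$ is empty, a nonempty proper subset of $W_{ij}$, or all
of $W_{ij}$.

\begin{lemma}\label{lem:two}
In the labeling of a list that fits the shape, for each $i$ at most two pairs
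$(i,j)$ are labeled \emph{some}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:meet}, the nonempty walls $W_{ij}$ are subpaths of the cycle
$\partial M_i$. They are edge-disjoint, because $M_i$ and the regions $M_j$ are
pairwise disjoint. By the same lemma, $I=\partial A_i\cap\partial M_i$ is empty,
a path, or the whole cycle. If $(i,j)$ is labeled \emph{some}, then $W_{ij}$ has
two consecutive edges of which exactly one is in $I$. So $I$ is a path, and one
of its two ends is an internal vertex of $W_{ij}$. A vertex of $\partial M_i$ is
internal to at most one of these walls.
\end{proof}

\subparagraph{Eliminating the variables.}
The last ingredient does not involve $G$.

\begin{lemma}\label{lem:elim}
Let each node of a rooted tree be a variable with a finite domain. Let $\Psi$ be
a sum of terms, given as tables that may contain $-\infty$, each involving at
most a node and two of its children. Call two siblings \emph{linked} if some
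term involves both. If every node is linked to at most two siblings, then
$\max\Psi$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $x$ be a leaf other than the root. The terms involving $x$ involve at most
three further variables, namely its parent and the siblings linked to it.
Replace these terms by one table, the maximum of their sum over the values of
$x$, and delete $x$. This preserves $\max\Psi$. A new link can only join two
siblings that have each just lost their link to $x$, so the hypotheses still
hold. Repeat until only the root is left, and try all its values.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uncrossed}]
Try every shape, and every labeling that satisfies the conclusion of
Lemma~\ref{lem:two}. Regard $A_1,\dots,A_{h+1}$ as variables on the tree of the
shape. The root $A_{h+1}$ has the single value $F$. For $i\le h$, the variable
$A_i$ ranges over the uncrossed regions in $\cU$ that have type $\tau_i$ and
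agree with the labels of all pairs $(i,j)$. We skip the guess if some domain is
empty. Let $\Psi$ be $\Phi$ plus, for each $i\le h$, a term equal to $0$ if
$A_i\subseteq A_{\pi(i)}$ and to $-\infty$ otherwise.

Consider the term of two siblings $i$ and $j$. If their wall is empty, the term
is zero. If $(i,j)$ is labeled \emph{none} or \emph{all}, then
$\partial A_i\cap W_{ij}$ is known in advance, and by~\eqref{eq:wall} we can
write the term as a function of $A_j$ alone. The same holds with $i$ and $j$
exchanged. After this rewriting, $i$ and $j$ are linked only if both $(i,j)$ and
$(j,i)$ are labeled \emph{some}. So every node is linked to at most two
siblings, and Lemma~\ref{lem:elim} computes $\max\Psi$ in polynomial time.

Return the largest value found over the at most $2^{13k}\cdot3^{6k}$ guesses. By
Lemma~\ref{lem:formula}, every finite value of $\Psi$ equals
$w(\partial\cA\setminus Y)$ for a diverse list $\cA$ of $h$ uncrossed regions
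from $\cU$. Conversely, every such list, once sorted, fits a shape. Its labeling
is tried by Lemma~\ref{lem:two}, and for this guess
$\Psi(\cA)=w(\partial\cA\setminus Y)$.
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}.

\section{Conclusion and Open Questions}

We reduced planar \dscc{} to $2^{\Oh(k)}$ problems, each of which is solved by
eliminating variables with at most three neighbors. Two questions raised
in~\cite{agrawal} are not settled by this argument.

\medskip\noindent\textbf{Kernelization.}
The uncrossed regions form $\Oh(k)$ chains, one for each type, but these chains
may be long. Can they be shortened so as to give a polynomial kernel?

\medskip\noindent\textbf{Subexponential algorithms.}
Our algorithm enumerates three kinds of objects: sets of halves, shapes, and
labelings. Could planar separators reduce the cost of all three to $2^{o(k)}$?

\begin{thebibliography}{9}

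\bibitem{agrawal}
A.~Agrawal, F.~V. Fomin, P.~A. Golovach, V.~Gupta, Y.~H. More, and V.~S. Sharma.
Packing diverse shortest cycles. arXiv:2610.09829, 2026.

\bibitem{psc}
M.~Bentert, F.~V. Fomin, P.~A. Golovach, T.~Korhonen, W.~Lochet, F.~Panolan,
M.~S. Ramanujan, S.~Saurabh, and K.~Simonov.
Packing short cycles. \emph{ACM Transactions on Algorithms}, 22(1), Article~8,
2026. Conference version in SODA 2025, pages 1425--1463.

\bibitem{bb}
U.~Bertel\`e and F.~Brioschi.
\emph{Nonserial Dynamic Programming}. Academic Press, 1972.

\bibitem{dehaleesan}
K.~Dehaleesan, P.~G. Drange, F.~V. Fomin, P.~A. Golovach, and L.~Morelle.
An FPT algorithm for diverse minimum $s$-$t$ cuts. arXiv:2607.03266, 2026.

\bibitem{diestel}
R.~Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.

\bibitem{dkl}
E.~A. Dinitz, A.~V. Karzanov, and M.~V. Lomonosov.
On the structure of a family of minimal weighted cuts in a graph.
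In \emph{Studies in Discrete Optimization}, pages 290--306. Nauka, 1976.
In Russian.

\bibitem{hanaka}
T.~Hanaka, M.~Kiyomi, Y.~Kobayashi, Y.~Kobayashi, S.~Kumabe, K.~Kurita, and
Y.~Otachi.
Frameworks to design approximation algorithms for finding diverse solutions in
combinatorial problems. arXiv:2201.08940.

\bibitem{horton}
J.~D. Horton.
A polynomial-time algorithm to find the shortest cycle basis of a graph.
\emph{SIAM Journal on Computing}, 16(2):358--366, 1987.

\end{thebibliography}
\end{document}
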